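# Weyl superfluidity beyond mean-field theory from topologically trivial bands in a Raman–Hubbard lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field theory predicts that an on-site attraction $U$, tuned to compensate a large Zeeman splitting, turns topologically trivial Raman-lattice bands into a Weyl superfluid. We establish this mechanism for exact many-body ground states. Each lattice site is replaced by a cell of $R$ sites, with $R$ and $U$ large but finite. No further interaction or symmetry-breaking field is introduced. We prove, uniformly in momentum and volume, that the spectral function concentrates on explicit Bogoliubov–Weyl bands and that the one-body density matrix has their quantized monopole charges. With spin-independent interlayer tunneling we obtain the two-node state. With interlayer tunneling of opposite sign for the two spins we obtain two, four, six or eight nodes at every fractional band filling. For the latter lattice at half filling, with spin-flip hopping stronger than spin-conserving hopping, we also prove nearly saturated off-diagonal long-range order in every layer.

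## I. Introduction

A Weyl superfluid is a paired state whose Bogoliubov bands touch at monopoles of Berry curvature [1,2]. The Chern number of a momentum slice jumps when the slice passes one of these points. Proposals for cold atoms include spin-orbit-coupled gases [3] and the repulsive Hubbard model [4].

A recent route starts from trivial bands. Zhou *et al.* showed that spin-flip hopping blocked by a Zeeman splitting $\delta$ is restored by an attraction $U\simeq\delta$, and found pairing correlations numerically on narrow cylinders [5]. Wang and Zhou stacked such layers and obtained Weyl superfluids with two, four and eight nodes [6]. They solved the mean-field equations numerically with a uniform pairing ansatz, and noted that Weyl nodes, once formed, survive weak residual interactions.

This leaves open whether the exact ground state forms such a phase, since $U$ exceeds the bandwidth. A particle–hole transformation maps the pairing order to itinerant ferromagnetism at strong repulsion [7]. There, Hartree–Fock theory predicts saturation even at densities where the saturated state is unstable [8,9].

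Earlier results beyond mean field concern other settings. They include quantum Monte Carlo for a two-dimensional, time-reversal-invariant model with Weyl points in its bare bands [10], and theorems on number-conserving models of gapped topological superconductors [11]. Off-diagonal long-range order (ODLRO) has been proved for unequal sublattices [12], for explicit pair hopping [13], and recently for the half-filled attractive Hubbard model at strong coupling [14]. We know of no such proof for a Weyl superfluid.

Here we give one for a family of Hubbard models with $R$ sites per cell, which contains the model of Ref. [6] at $R=1$. The main step is a lower bound on the energy of all many-body states that is nearly attained by one paired state. The small difference controls both the pair field and the quasiparticle linewidth. The exact results require large $R$. For $R=1$ we prove only an ansatz-free mean-field statement.

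## II. Scheme

Cells $i$ form an $L\times L\times L$ cubic lattice, with $L$ even and antiperiodic boundary conditions. Each cell has sites $\alpha=1,\dots,R$. With the spinor $\psi_i=R^{-1/2}\sum_\alpha(c_{i\alpha\uparrow},c_{i\alpha\downarrow})^\top$, the Hamiltonian is $H=H_t+H_{\rm loc}$, where

$$
\begin{aligned}
H_t&=\sum_{i,\nu=x,y,z}(\psi_i^\dagger T_\nu\psi_{i+\hat\nu}+{\rm H.c.})\equiv\sum_{ij}\psi_i^\dagger t_{ij}\psi_j,\\
H_{\rm loc}&=\sum_{i\alpha}\Big[\frac\delta2(n_{i\alpha\uparrow}-n_{i\alpha\downarrow})-Un_{i\alpha\uparrow}n_{i\alpha\downarrow}-\mu(n_{i\alpha\uparrow}+n_{i\alpha\downarrow})\Big].
\end{aligned}\tag{1}
$$

The in-plane matrices are $T_x=-t_0\sigma_z+it_{\rm so}\sigma_y$ and $T_y=-t_0\sigma_z+it_{\rm so}\sigma_x$. All amplitudes are positive, and energies are measured in units of $t_0$. We consider two interlayer couplings:

- **Lattice A:** $T_z=-t_z\sigma_0$, as in Ref. [6].
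- **Lattice B:** $T_z=-t_z\sigma_z$.

Under $c_\downarrow\to(-1)^{i_z}c_\downarrow$, lattice B becomes lattice A with a Raman coupling that alternates in sign between layers. At small detuning, a $k_z$-dependent mass of this kind produces Weyl semimetal bands [15]. Here $\delta>8t_0+4t_z$, so the mass is positive everywhere and the two dispersive bands are trivial. The remaining bands are flat and consist of orbitals confined to one cell.

We work near resonance, with $W=(U-\delta)/2>0$ of order $t_0$. Let $N_i^\uparrow$ and $N_i^\downarrow$ count the singly occupied sites of each spin in cell $i$, and let $\hat N$ be the total atom number. With $\mu'=\mu+U/2$,

$$
H_{\rm loc}=\sum_i\big[WN_i^\downarrow+(U-W)N_i^\uparrow\big]-\mu'\hat N.\tag{2}
$$

The part of $\psi_i$ that conserves $N_i^\uparrow$ is the Hubbard operator [16]

$$
C_i=\frac1{\sqrt R}\sum_\alpha\begin{pmatrix}c_{i\alpha\uparrow}n_{i\alpha\downarrow}\\c_{i\alpha\downarrow}(1-n_{i\alpha\uparrow})\end{pmatrix}.\tag{3}
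$$

The rest is $Y_i=\psi_i-C_i$, and the pair field is $\Phi_i=R^{-1}\sum_\alpha c_{i\alpha\downarrow}c_{i\alpha\uparrow}$. For a filling of $n$ atoms per site, put

$$
p=\frac n2,\quad\bar p=1-p,\quad Z={\rm diag}(p,\bar p),\quad a_i=Z^{-1/2}C_i,\quad\phi_i=\frac{\Phi_i}{\sqrt{p\bar p}}.
$$

Fourier components are $a_k=L^{-3/2}\sum_ie^{-ik\cdot i}a_i$, and $\int_k$ means $L^{-3}\sum_k$.

## III. Phase diagram

### A. Exact ground states

Write the Bloch matrix of $H_t$ as $t(k)$, and define $t(k)-W\sigma_z=d_0+\vec d\cdot\vec\sigma$. The quasiparticle Hamiltonian will be $\vec D\cdot\vec\sigma$, with

$$
\begin{aligned}
(D_x,D_y)&=-2t_{\rm so}\sqrt{n(2-n)}\,(\sin k_y,\sin k_x),\\
D_z&=d_z+(n-1)d_0=-W-2t_0(\cos k_x+\cos k_y)-2\tilde t_z\cos k_z.
\end{aligned}\tag{4}
$$

Here $\tilde t_z=(n-1)t_z$ on lattice A and $\tilde t_z=t_z$ on lattice B. Let $\pm E(k)=\pm|\vec D|$ be the eigenvalues, $u_\pm$ the eigenvectors and $P_\pm$ the projectors.

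A ground state means any translation-invariant density matrix supported on the lowest eigenspace of $H$. Every filling occurs for a suitable $\mu$. Set $b_{k\pm}=u_\pm^\dagger a_k$. The exact spectral measures and one-body density matrix are defined by

$$
\langle\{e^{iHt}b_{k\pm}e^{-iHt},b_{k\pm}^\dagger\}\rangle=\int e^{-i\omega t}\mathcal A_{k\pm}(d\omega),\qquad
\gamma_{ss'}(k)=\langle a_{ks'}^\dagger a_{ks}\rangle.
$$

Besides the operator norm $\|X\|$, we use

$$
\|X\|_{\rm g}^2=\langle X^\dagger X\rangle,\qquad\|X\|_{\rm a}^2=\langle\{X,X^\dagger\}\rangle.
$$

The small parameter is

$$
\epsilon=\frac1R+\frac1U+t_z^3\quad\text{(lattice A)},\qquad
\epsilon=\frac1R+\frac1U\quad\text{(lattice B)}.\tag{5}
$$

All constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $t_{\rm so}$, $n$, and upper bounds for $t_z$, $W$ and $1/W$.

**Theorem 1.** Let $0<n<2$, with $n\ne1$ on lattice A. There are constants $\epsilon_0>0$ and $L_0$ such that, for $\epsilon\le\epsilon_0$ and $L\ge L_0$, every ground state of filling $n$ has the following properties.

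(i) The pair field is nearly saturated and locally aligned:

$$
\langle\phi_i^\dagger\phi_i\rangle=1+O(\epsilon),\qquad
\sum_{\nu=x,y}\|\phi_i-\phi_{i+\hat\nu}\|_{\rm g}^2+t_z^2\|\phi_i-\phi_{i+\hat z}\|_{\rm g}^2\lesssim\epsilon.
$$

(ii) The two components of $a_i$ form a Nambu spinor:

$$
\|a_{i\uparrow}-\phi_ia_{i\downarrow}^\dagger\|_{\rm a}^2+\|a_{i\downarrow}-\phi_ia_{i\uparrow}^\dagger\|_{\rm a}^2\lesssim\epsilon.
$$

(iii) For every $k$, the measure $\mathcal A_{k\pm}$ has total weight $1+O(\epsilon)$, and

$$
\mathcal A_{k\pm}\big(|\omega\mp E(k)|\ge\lambda\big)\lesssim\epsilon/\lambda^2\qquad(0<\lambda\le1).
$$

(iv) For every $k$, $\ \|\gamma(k)-P_-(k)\|\lesssim\sqrt\epsilon/E(k)$.

Property (ii) says that removing an up atom is equivalent to adding a down atom and removing a pair. The excitations in (iii) are therefore Bogoliubov quasiparticles.

The next result extends the local order in (i) to arbitrarily large in-plane distances.

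**Theorem 2.** On lattice B let $t_{\rm so}>t_0$ and $\mu=-U/2$. The zero-temperature limit of the Gibbs state has $n=1$. If $1/U+U/R$ is sufficiently small, then for all $L\ge L_0$ and every layer,

$$
\frac1{L^4}\sum_{i,j\in\text{layer}}\langle\Phi_i^\dagger\Phi_j\rangle\ \ge\ \frac14-O\!\left[\Big(\frac1U+\frac UR\Big)^{1/3}\right].\tag{6}
$$

As $L\to\infty$, the left side cannot exceed $1/4$. Theorem 1 is proved in Appendices A–C and Theorem 2 in Appendix D.

### B. Momentum-slice topology and Weyl-node counting

By (iv), $\|\gamma-P_-\|\le1/4$ wherever $E\ge c\sqrt\epsilon$, for a suitable constant $c$. For large $L$, interpolate $\gamma$ linearly between grid points. On any closed surface in this region, the straight path from $\gamma$ to $P_-$ keeps one eigenvalue above $1/2$ and one below. The occupied eigenvector of the exact density matrix therefore has exactly the Chern number of $P_-$ on that surface.

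For a slice at fixed $k_z$ this is, up to orientation,

$$
\mathcal C(k_z)=\tfrac12(s_\Gamma+s_{\mathsf M})-s_X.\tag{7}
$$

Here $s_\Gamma$, $s_X$ and $s_{\mathsf M}$ are the signs of $D_z$ at the in-plane momenta $(0,0)$, $(\pi,0)$ and $(\pi,\pi)$. A surface enclosing one simple zero of $\vec D$ carries charge $\pm1$. The zeros lie on these three lines and on the line $(0,\pi)$. Away from the phase boundaries their number is

$$
\mathcal N=2\,\theta(2|\tilde t_z|-|W-4t_0|)+4\,\theta(2|\tilde t_z|-W)+2\,\theta(2|\tilde t_z|-W-4t_0),\tag{8}
$$

where $\theta$ is the step function. For $2|\tilde t_z|<W<4t_0-2|\tilde t_z|$, every slice has $|\mathcal C|=1$, which is the weak topological state.

On lattice B, the choices $(t_z,W)=(1,4)$, $(1,1)$, $(2,2)$ and $(3,1)$ give $\mathcal N=2$, $4$, $6$ and $8$. The node positions do not depend on the filling. For $t_z=t_0$, there are four nodes when $0<U-\delta<4t_0$ and two when $4t_0<U-\delta<12t_0$.

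On lattice A, take $t_z$ small and $R,U\ge t_z^{-3}$. The linewidth $\sqrt\epsilon\sim t_z^{3/2}$ is then small compared with the axial bandwidth. This gives the two-node state of Ref. [6] for any fixed value of $(W-4t_0)/2\tilde t_z$ in $(-1,1)$.

### C. One site per cell

The same energy bound solves a mean-field problem at $R=1$ without any spatial ansatz.

**Proposition 3.** On lattice B let $R=1$ and $\mu=-U/2$, with $W$ of either sign. Among all quasi-free states with $N_i^\uparrow=0$ for every $i$, the minimum energy per site is $\frac12(W-\int_kE)$, with $E$ evaluated at $n=1$. It is attained by the uniform superfluid with Bogoliubov Hamiltonian (4).

The competing states include all density waves, spirals, vortex textures and phase-separated states. The proof is in Appendix E. Theorem 4.7 of Ref. [8] is an analogous result for the repulsive Hubbard model.

## IV. Experimental signature

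The topology can be read from the spin-resolved momentum distribution. Appendix C shows that, at every $k$,

$$
\langle\psi_{ks'}^\dagger\psi_{ks}\rangle=(Z^{1/2}\gamma Z^{1/2})_{ss'}+p\,\delta_{s\downarrow}\delta_{s'\downarrow}+O(\epsilon).\tag{9}
$$

At half filling the spin texture is thus $-\frac12(\vec D/E+\hat z)+O(\sqrt\epsilon/E)$. After the constant background is subtracted, each node appears as a hedgehog. No measurement of the condensate phase is needed.

## V. Conclusions and discussion

We have proved that a resonant on-site attraction produces pairing and Weyl topology in exact ground states of a model with trivial bands. The node counts and phase windows are explicit. At half filling on lattice B with $t_{\rm so}>t_0$, the topology coexists with nearly saturated ODLRO.

The results have three limits.

1. The thresholds for $R$ and $U$ are finite and independent of volume, but we have not evaluated them or designed an optical realization for $R>1$. The exact ground state at $R=1$ remains open.
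2. The bounds do not resolve energies below $\sqrt\epsilon$. Each monopole charge is exact and confined to a small region, but we do not prove that the Green function has a linearly dispersing pole inside it.
3. Long-range order is proved within layers, under the hypotheses of Theorem 2. Between layers, and for other parameters, we prove the local alignment in Theorem 1(i).

## Appendix A: Energy bounds

Suppose $o_\alpha$ are fermion-odd operators of norm at most one on distinct sites. Then $X=\sum x_\alpha o_\alpha$ satisfies $\|X\|^2\le\|\{X,X^\dagger\}\|\le2\sum|x_\alpha|^2$. Hence any $\ell^2$-normalized combination of the $C_i$, $Y_i$ and their adjoints is bounded. It commutes with a cell average of even on-site operators up to $O(1/R)$, and with a bounded even two-site operator up to $O(R^{-1/2})$. We use these facts throughout.

Let $\hat n_{is}=R^{-1}\sum_\alpha n_{i\alpha s}$. Direct calculation gives

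$$
\{C_{is},C_{js'}^\dagger\}=\delta_{ij}(\hat Z_i)_{ss'},\qquad
\{C_{is},C_{js'}\}=\delta_{ij}\Phi_i(\sigma_x)_{ss'},\tag{A1}
$$

where

$$
\hat Z_i={\rm diag}(\hat n_{i\downarrow},1-\hat n_{i\uparrow})=Z+\varrho_i\sigma_z+y_i,\quad
\varrho_i=\frac{\hat n_{i\uparrow}+\hat n_{i\downarrow}-n}2,\quad
y_i=\frac{N_i^\downarrow-N_i^\uparrow}{2R}.
$$

**A priori bounds.** Put $e=\langle H+\mu'\hat N\rangle/L^3$. Since $\|H_t\|\lesssim L^3$, we have $e\ge-O(1)$. Comparison with the empty and full lattices gives $e\le\mu'Rn$ and $e\le-\mu'R(2-n)$. Thus $e\le0$, and by (2),

$$
|\mu'|\lesssim1/R,\qquad\langle N_i^\downarrow\rangle\lesssim1,\qquad\langle N_i^\uparrow\rangle\lesssim1/U.\tag{A2}
$$

In particular $\langle\hat Z_i\rangle=Z+O(1/R)$ and $\|y_i\|_{\rm g}^2\lesssim1/R$.

We will also use the identities

$$
Z^{1/2}(d_0+\vec d\cdot\vec\sigma)Z^{1/2}=\zeta+\tfrac12\vec D\cdot\vec\sigma,\qquad
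E^2-4\zeta^2=n(2-n)(|\vec d|^2-d_0^2),\tag{A3}
$$

where $\zeta=\frac12[d_0+(n-1)d_z]$.

**Upper bound.** On each site define

$$
f=\sqrt p\,c_\uparrow+\sqrt{\bar p}\,c_\downarrow^\dagger,\qquad g=\sqrt{\bar p}\,c_\uparrow-\sqrt p\,c_\downarrow^\dagger.
$$

Leave all $g$ modes empty. In each cell, fill the $R-1$ combinations of $f$ modes orthogonal to $f_i=R^{-1/2}\sum_\alpha f_{i\alpha}$. Such states have $N_i^\uparrow=0$ and a mean of $Rn+O(1)$ atoms per cell.

Let $F_i=(f_i,f_i^\dagger)^\top$. In expectation values, $\psi_i$ in $H_t$ may be replaced by $Z^{1/2}F_i$, and $N_i^\downarrow=f_if_i^\dagger=p-F_i^\dagger Z\sigma_zF_i$. The energy per cell is therefore

$$
Wp+\int_k\big\langle F_k^\dagger(\zeta+\tfrac12\vec D\cdot\vec\sigma)F_k\big\rangle.
$$

Choose the Bogoliubov ground state of $\vec D\cdot\vec\sigma$. Using (A2) for the mismatch in atom number,

$$
e\le e_*+O(1/R),\qquad e_*=Wp+\int_k\Big(\zeta-\frac E2\Big)=\frac12\Big(W-\int_kE\Big).\tag{A4}
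$$

**Lower bound.** Each term of $H_t$ containing $Y_j$ or $Y_j^\dagger$ changes $N_j^\uparrow$, so its expectation is $O(\langle N_j^\uparrow\rangle^{1/2})$. Together with $(U-W)\langle N_j^\uparrow\rangle$, these terms contribute at least $-O(1/U)$ to $e$.

Within a cell, let $\ell_\alpha$ project on a lone down atom at site $\alpha$. Let $X_{\alpha\beta}$ swap the contents of two sites when one holds a lone down atom and the other is empty or doubly occupied, and let it vanish otherwise. Then

$$
K_{\alpha\beta}=\ell_\alpha+\ell_\beta-X_{\alpha\beta}\ge0,\qquad K_i=\frac1R\sum_{\alpha<\beta}K_{\alpha\beta}\ge0.
$$

Expanding (3) gives $C_\uparrow C_\uparrow^\dagger+C_\downarrow^\dagger C_\downarrow=(2N^\downarrow+\sum_{\alpha<\beta}X_{\alpha\beta})/R$. Equivalently,

$$
(1+1/R)N_i^\downarrow=K_i+\hat n_{i\downarrow}-C_i^\dagger\sigma_zC_i.\tag{A5}
$$

Let $\nu_+=\|b_{k+}\|_{\rm g}^2$ and $\nu_-=\|b_{k-}^\dagger\|_{\rm g}^2$. Inserting (A5) into (2) and using (A1)–(A3),

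$$
e\ge e_*+\int_k\Big[\Big(\frac E2+\zeta\Big)\nu_++\Big(\frac E2-\zeta\Big)\nu_-\Big]+W\langle K_i\rangle-O\Big(\frac1R+\frac1U\Big).\tag{A6}
$$

On lattice B, $d_0=0$, so both coefficients in the integral are nonnegative by (A3). On lattice A they can be negative only where $|\vec d|<2t_z$. This region contains a fraction $O(t_z^2)$ of the momenta, and the coefficients there are $O(t_z)$. It accounts for the term $t_z^3$ in (5).

Let $\chi(k)$ vanish within distance $r_0$ of the four high-symmetry lines and equal one elsewhere. The small constant $r_0$ is fixed in Appendix B. For small $\epsilon$, both coefficients are bounded below by a positive constant on the support of $\chi$. Combining (A4) and (A6) gives

$$
\int_k\chi\,(\nu_++\nu_-)+\langle K_i\rangle\lesssim\epsilon.\tag{A7}
$$

## Appendix B: Local pair order

Regard $\Pi_\pm=\chi P_\pm$ as matrices in cell and spin indices, and put $A=\Pi_+a$ and $B=\Pi_-a$. By (A7), each component satisfies $\|A\|_{\rm g},\|B^\dagger\|_{\rm g}\lesssim\sqrt\epsilon$. These operators are bounded, so their anticommutators obey the same estimate.

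Evaluate $\{A,A\}$, $\{B^\dagger,B^\dagger\}$ and $\{A,B^\dagger\}$ using (A1), $\sigma_x\Pi_+^\top\sigma_x=\Pi_-$ and $\Pi_+\Pi_-=0$. For every matrix entry,

$$
\|\Pi_+\phi\,\Pi_-\|_{\rm g},\quad\|\Pi_-\phi\,\Pi_+\|_{\rm g},\quad\|\Pi_+\varrho\,\sigma_zZ^{-1}\Pi_-\|_{\rm g}\ \lesssim\sqrt\epsilon.\tag{B1}
$$

The second bound first arises for the adjoint. It transfers because $\|[\phi_i,\phi_i^\dagger]\|\lesssim1/R$.

**Alignment.** The difference of the first two matrices in (B1) is $\chi[P_+,\phi]\chi$. Taking its block between cells $r$ and $0$, translation invariance gives

$$
\int_q\|w_r(q)\|^2\langle\phi_q^\dagger\phi_q\rangle\lesssim\epsilon,\qquad
w_r(q)=\int_ke^{ik\cdot r}\chi(k)\chi(k-q)\,[P_+(k)-P_+(k-q)].
$$

Without the cutoffs, $w_r$ would equal $(1-e^{iq\cdot r})\int_ke^{ik\cdot r}P_+$. For $r=\hat x,\hat y$ the last integral has norm $\gtrsim\int_k\sin^2k_{x,y}/E\gtrsim1$. For $r=\hat z$ its $\sigma_z$ component has size $\gtrsim t_z$. To see this, pair $k_z$ with $k_z+\pi$ and use $\partial(D_z/E)/\partial D_z=(D_x^2+D_y^2)/E^3$.

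For $q\in(-\pi,\pi]^3$, put $|q|_*=|q_x|+|q_y|+t_z|q_z|$. We have

$$
\|P_+(k)-P_+(k-q)\|\lesssim\frac{|q|_*}{\max\{E(k),E(k-q)\}},\qquad\int_k\frac{1-\chi}E\lesssim r_0.
$$

The cutoffs therefore change $w_r$ by $O(r_0|q|_*)$. For small fixed $r_0$ it follows that $\sum_\nu\|w_{\hat\nu}(q)\|\gtrsim|q|_*$. This proves the alignment bound in (i).

**Density.** The third matrix in (B1) gives the same kind of inequality for $\varrho$. Before the cutoffs are inserted, its symbol is

$$
v_r(q)=\int_ke^{ik\cdot r}P_+(k)\,\sigma_zZ^{-1}P_-(k-q).
$$

We claim that, for $L=\infty$, there is no $q$ at which all $v_r$ vanish. The range of $P_-$ is spanned by $(z,1)$, with $z=-(D_x-iD_y)/(E+D_z)$. Vanishing would require

$$
z(k)=-(\bar p/p)\,z(k-q)\quad\text{for almost every }k.
$$

The moduli $|z(k)|$ and $|z(k-q)|$ have the same distribution, so $p=\bar p$. Comparing phases forces $q_x=q_y=\pi$. Comparing moduli then gives $D_z(k)=D_z(k-q)$, which is false because $t_0\ne0$. This proves the claim.

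Each $v_r$ is continuous in $(q,W,\tilde t_z)$. By compactness, a fixed finite set of $r$ satisfies $\sum_r\|v_r(q)\|\gtrsim1$. Inserting the cutoffs and returning to the finite grid changes this sum by $O(r_0^2)+o_L(1)$. For small $r_0$ and large $L$ we conclude

$$
\langle\varrho_i^2\rangle\lesssim\epsilon.\tag{B2}
$$

**Amplitude.** The empty and doubly occupied states of a site form a pseudospin $\frac12$ [7]. Let $Q_{\beta\beta'}$ project on the pseudospin singlet of two sites in a cell, and put $Q=R^{-2}\sum_{\beta\ne\beta'}Q_{\beta\beta'}$. Expanding the square of the total pseudospin gives

$$
\Phi^\dagger\Phi\doteq(p+\varrho)(\bar p-\varrho)-Q.\tag{B3}
$$

Here $\doteq$ omits terms bounded by a constant times $(1+N^\uparrow+N^\downarrow)/R$.

We use Nagaoka's argument [17] on a triangle $\alpha,\beta,\beta'$. A vector annihilated by the three operators $K$ on its edges is invariant under moves of a lone down atom. Carrying that atom around the triangle exchanges the other two pseudospins, so the vector is annihilated by $\ell_\alpha Q_{\beta\beta'}$. The three-site space has fixed dimension, and hence

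$$
\ell_\alpha Q_{\beta\beta'}\lesssim K_{\alpha\beta}+K_{\beta\beta'}+K_{\beta'\alpha}.
$$

Summing over triangles gives $N_i^\downarrow Q\lesssim K_i$.

To remove the factor $N_i^\downarrow$, note that

$$
\{A_{i\uparrow},a_{i\uparrow}^\dagger\}=c_0\,\hat n_{i\downarrow}/p,\qquad c_0=\int_k\chi\,(P_+)_{\uparrow\uparrow}\gtrsim1.
$$

Multiply on the right by $Q_{\beta\beta'}$, which commutes with $\hat n_{i\downarrow}$. Since $C_{i\uparrow}C_{i\uparrow}^\dagger\le N_i^\downarrow$,

$$
\|Q_{\beta\beta'}\|_{\rm g}\lesssim\langle N_i^\downarrow Q_{\beta\beta'}\rangle^{1/2}+\|A_{i\uparrow}\|_{\rm g}+R^{-1/2}+\|\hat n_{i\downarrow}-p\|_{\rm g}.
$$

Square and average over pairs. By (A7) and (B2), $\langle Q\rangle\lesssim\epsilon$. Since $\langle\varrho\rangle=0$, Eq. (B3) completes the proof of (i).

**Nambu relation.** For $X=\bar pC_\uparrow-\Phi C_\downarrow^\dagger$, Eqs. (A1) and (B3) give

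$$
\{X,X^\dagger\}\doteq\bar p^2(p+\varrho)-(\bar p+\varrho)\Phi^\dagger\Phi\doteq(p+\varrho)\varrho^2+(\bar p+\varrho)Q.
$$

Since $Q\ge0$ commutes with $\varrho$, the expectation is $O(\epsilon)$. The calculation for $pC_\downarrow-\Phi C_\uparrow^\dagger$ is the same with $p\leftrightarrow\bar p$ and $\varrho\to-\varrho$. This proves (ii).

## Appendix C: Spectral function and density matrix

In this appendix $\psi_j^\dagger$ and $C_j^\dagger$ denote columns of adjoint operators. The symbol $\simeq$ means equality up to an odd operator, supported on boundedly many cells, with $\|\cdot\|_{\rm a}\lesssim\sqrt\epsilon$.

We have $\{C_{is},\psi_{is'}\}=\Phi_i(\sigma_x)_{ss'}$. The matrix $\{C_{is},\psi_{is'}^\dagger\}$ equals $\hat Z_i$ plus off-diagonal cell averages of on-site spin flips. These averages and their adjoints have $\|\cdot\|_{\rm g}^2\le\langle N_i^\uparrow+N_i^\downarrow\rangle/R$. Using (B2) and the alignment bound,

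$$
[C_i,H_t]\simeq\sum_j\big(Zt_{ij}\psi_j-\sigma_xt_{ji}^\top\Phi_j\psi_j^\dagger\big).\tag{C1}
$$

On an interlayer bond, the hopping amplitude supplies the factor $t_z$ needed in (i).

Substitute $\psi=C+Y$. Property (ii) reads $\Phi_jC_j^\dagger\simeq Z\sigma_xC_j$. Equation (2) gives $[C_i,H_{\rm loc}]=-(W\sigma_z+\mu')C_i$. Matrix multiplication shows that

$$
Zt(k)-\sigma_xt(-k)^\top Z\sigma_x-W\sigma_z=Z^{1/2}(\vec D\cdot\vec\sigma)Z^{-1/2}.
$$

Therefore

$$
[a_i,H]\simeq\sum_j(\vec D\cdot\vec\sigma)_{ij}a_j+J_{i+}+J_{i-}.
$$

The bounded local operators $J_{i\pm}$ collect the $Y$ terms that change $\sum_jN_j^\uparrow$ by $\mp1$. They satisfy $[J_{i\pm},H]=\pm UJ_{i\pm}+O(1)$, with a local remainder. As in the strong-coupling expansion [16], we remove them by setting $a_i'=a_i-(J_{i+}-J_{i-})/U$. Then

$$
[a_k',H]=\vec D(k)\cdot\vec\sigma\,a_k'+\mathcal R_k,\qquad\mathcal R_i\simeq0.\tag{C2}
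$$

Odd operators with disjoint supports anticommute. Only boundedly many terms thus contribute to

$$
\|\mathcal R_k\|_{\rm a}^2=\sum_je^{ik\cdot j}\langle\{\mathcal R_0,\mathcal R_j^\dagger\}\rangle,
$$

and $\|\mathcal R_k\|_{\rm a}^2\lesssim\epsilon$ at every $k$. Likewise $\|a_k'-a_k\|_{\rm a}\lesssim1/U$. Pointwise occupation bounds around free fermions were obtained earlier by Lapa [18].

Because the state is stationary, $X\mapsto[X,H]$ is self-adjoint for the inner product $\langle\{X^\dagger,X'\}\rangle$. Its spectral measure in the vector $b_{k\pm}$ is $\mathcal A_{k\pm}$. Apply Chebyshev's inequality to $u_\pm^\dagger a_k'$ and use (C2). The weight in (iii) is at most $O(\epsilon/\lambda^2+U^{-2})$. The total weight follows from (A1) and (A2). This proves (iii).

In a ground state, removal weight lies at $\omega\le0$ and addition weight at $\omega\ge0$. Hence

$$
\nu_\pm(k)\lesssim\min\{1,\epsilon/E(k)^2\}.\tag{C3}
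$$

The off-diagonal element obeys $|\langle b_{k-}^\dagger b_{k+}\rangle|\lesssim\sqrt{\nu_+}$. This proves (iv) and completes Theorem 1. ∎

To obtain (9), use $[Y_{k\uparrow},H]=UY_{k\uparrow}+O(1)$ and the ground-state inequality $\langle X^\dagger[X,H]\rangle\le0$. They give $\|Y_{k\uparrow}\|_{\rm g}\lesssim1/U$, and similarly $\|Y_{k\downarrow}^\dagger\|_{\rm g}\lesssim1/U$. Now expand $\psi=C+Y$, using $\langle\{Y_\downarrow,Y_\downarrow^\dagger\}\rangle=p+O(1/R)$ and $\langle\{C_s,Y_\downarrow^\dagger\}\rangle=O(1/R)$.

## Appendix D: Off-diagonal long-range order

We follow the infrared-bound strategy [19], using fermionic reflection positivity [20]. Infrared bounds for fermion bilinears go back to Ref. [21]. Since (1) has no pair-hopping term, we derive the bound we need from the single-atom hopping.

### 1. Reflection symmetry

Let $\vartheta$ reflect the lattice in a plane bisecting $x$ bonds. Define an antilinear $*$-automorphism by

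$$
\Theta c_{i\alpha\uparrow}^\dagger=ic_{\vartheta i,\alpha\downarrow},\qquad
\Theta c_{i\alpha\downarrow}^\dagger=-ic_{\vartheta i,\alpha\uparrow}.
$$

It satisfies $\Theta^2=1$ and sends a hopping matrix $T$ to $-\sigma_yT\sigma_y$. This fixes $T_y$ and $T_z=-t_z\sigma_z$, and sends $T_x$ to $T_x^\dagger$. It also preserves (2) at $\mu'=0$ and maps the filling $n$ to $2-n$. Thus $\Theta H=H$, and the Gibbs state has $n=1$.

Write $T_x=G\,i\sigma_y$, where $G=t_{\rm so}+t_0\sigma_x$ is positive because $t_{\rm so}>t_0$. A bond crossing the plane, with left end $i$, has Hamiltonian

$$
-i\sum_{ss'}G_{ss'}\big(\psi_{is}^\dagger\,\Theta\psi_{is'}^\dagger+\psi_{is}\,\Theta\psi_{is'}\big).\tag{D1}
$$

### 2. Infrared bound

Divide imaginary time $[0,\beta)$ into steps $\Delta\tau$. Introduce Grassmann symbols $\psi_{is}(\tau)$ and $\psi_{is}^\dagger(\tau)$, antiperiodic in $\tau$. Let $\mathbb E$ map a monomial to its time-ordered Gibbs expectation for $H_{\rm loc}$, with equal-time products antisymmetrized.

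This functional factorizes over the two halves of the lattice and vanishes on odd elements. It obeys $\mathbb E[\Theta F]=\overline{\mathbb E[F]}$. By the Trotter formula, the weight $\exp[-\Delta\tau\sum_\tau H_t(\tau)]$ reproduces the time-ordered correlations of $H$ as $\Delta\tau\to0$.

For $0<\tau_0<\beta/4$, consider a Riemann sum for

$$
\mathcal M_i=\int_0^\beta\!d\tau\int_{-\tau_0}^{\tau_0}\!\frac{du}{2\tau_0}\Big[\psi_{i\downarrow}(\tau+\tfrac u2)\psi_{i\uparrow}(\tau-\tfrac u2)+\psi_{i\uparrow}^\dagger(\tau+\tfrac u2)\psi_{i\downarrow}^\dagger(\tau-\tfrac u2)\Big].\tag{D2}
$$

It satisfies $\Theta\mathcal M_i=\mathcal M_{\vartheta i}$.

By (D1), the weight of one $x$ bond is $\exp(i\sum_a\xi_a\Theta\xi_a)$, with $\Theta$ the reflection through that bond. The $\xi_a$ are the components of $\sqrt{\Delta\tau}\,G^{1/2}\psi_i(\tau)$ and $\sqrt{\Delta\tau}\,G^{1/2}\psi_i^\dagger(\tau)$.

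A unitary change of the $\xi_a$ preserves this weight. By the normal form for antisymmetric matrices [22], we may therefore assume

$$
\mathcal M_i=\sum_ls_lm_l,\qquad m_l=\xi_{2l-1}\xi_{2l},\qquad s_l\ge0,\qquad\sum_ls_l^2\lesssim\beta/\tau_0.\tag{D3}
$$

The last bound holds because (D2) has $O(\beta\tau_0/\Delta\tau^2)$ coefficients of size $O(\Delta\tau/\tau_0)$ in the variables $\xi_a$.

Put $m_l'=\Theta m_l$ and $k_l=i(\xi_{2l-1}\Theta\xi_{2l-1}+\xi_{2l}\Theta\xi_{2l})$. The bond weight is the product of the factors $e^{k_l}=1+k_l+m_lm_l'$. Assign a real number $h_i$ to each bond $(i,i+\hat x)$, and replace each factor by

$$
\begin{aligned}
\mathcal B_l&=k_l+\cos v\,(1+m_lm_l')+\sin v\,(m_l-m_l')\\
&=e^{k_l}\exp\Big[v(m_l-m_l')-\frac{v^2}2(1-k_l)+O(v^3)\Big],\qquad v=h_is_l.
\end{aligned}\tag{D4}
$$

Let $\mathcal Z(h)$ be the value of $\mathbb E$ on the modified weight. We claim that $|\mathcal Z(h)|\le\mathcal Z(0)$.

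Cut the torus into two halves along a reflection plane. A factor crossing the cut has the form

$$
\sum_{I,J}i^{|I|^2}\,\mathcal U_{IJ}\,\xi_I\,\Theta\xi_J,\tag{D5}
$$

where the $\xi_I$ are ordered monomials in the left half. The matrix $\mathcal U$ is unitary and preserves parity: it rotates the even pair $\{1,m_l\}$ and fixes the odd monomials.

The same form holds on the second cut. The reflection through that cut is $-\Theta$ on generators, by antiperiodicity. This sign cancels the sign from exchanging the two ends of a bond, and $v$ is replaced by $-v$.

Products of expressions (D5) retain the form (D5), with the tensor product of the unitaries. Write the weights of the two halves as $F$ and $\Theta F'$. Then

$$
\mathcal Z(h)=\sum_{I,J\ {\rm even}}\mathcal U_{IJ}\,\mathbb E[F\xi_I]\,\overline{\mathbb E[F'\xi_J]}.\tag{D6}
$$

Cauchy–Schwarz gives $|\mathcal Z(h)|^2\le\mathcal Z(h^{\rm L})\mathcal Z(h^{\rm R})$. Each of $h^{\rm L}$ and $h^{\rm R}$ agrees with $h$ on one half, is minus its mirror image on the other, and vanishes on the cuts.

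Now maximize $|\mathcal Z|$ over fields with values in the finite set $\{0,\pm h_i\}$, choosing a maximizer with the fewest nonzero entries. If it had a nonzero entry, reflection through that bond would give two maximizers, one with fewer such entries. This proves the claim.

Inserting $k_l$ at $h=0$ gives (D6) with a nonnegative diagonal matrix in place of $\mathcal U$, so $\langle k_l\rangle\ge0$. Expand ${\rm Re}\,\mathcal Z(h)\le\mathcal Z(0)$ to second order using (D4), and let $\Delta\tau\to0$. With $\mathcal T$ denoting time ordering,

$$
{\rm Re}\,\Big\langle\mathcal T\Big[\sum_ih_i(\mathcal M_i-\mathcal M_{i+\hat x})\Big]^2\Big\rangle_\beta\lesssim\frac\beta{\tau_0}\sum_ih_i^2.\tag{D7}
$$

A quarter turn of space and spin about $z$ gives the same bound for $y$ bonds.

### 3. Static susceptibility

Set $\tau_0=\kappa/(RU)$, with $\kappa$ small. The Hamiltonian is a sum of even terms on at most two neighboring cells, each of norm $O(RU)$. In the commutator series for $\psi_i(u)=e^{uH}\psi_ie^{-uH}$, the term of order $m$ has norm at most $(cRU|u|)^m$ and lies within distance $m$ of $i$. For $|u|,|u'|\le2\tau_0$ this gives

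$$
\|\psi_i(u)-\psi_i\|\lesssim\kappa,\qquad\sum_j\|\{\psi_i^\#(u),\psi_j^\#(u')\}\|\lesssim1,\tag{D8}
$$

where $\psi^\#$ is any component of $\psi$ or $\psi^\dagger$.

Let $M_i$ be the operator given by the time-ordered $u$ integral in (D2) at $\tau=0$. It is Hermitian, and

$$
M_i=\psi_{i\downarrow}\psi_{i\uparrow}+{\rm H.c.}+O(\kappa).\tag{D9}
$$

In $\langle\mathcal T\mathcal M_i\mathcal M_j\rangle_\beta$, the two pairs of fields interleave only when their central times differ by at most $\tau_0$. Reordering them produces the anticommutators in (D8). Thus

$$
\beta^{-1}\langle\mathcal T\mathcal M_i\mathcal M_j\rangle_\beta=\int_0^\beta\langle M_i(\tau)M_j\rangle_\beta\,d\tau+r_{ij},\qquad\sum_j|r_{ij}|\lesssim\tau_0.
$$

By (D7), the static susceptibility of $M_q$ is $O(1/(\tau_0|q_\perp|^2))$ for $q_\perp=(q_x,q_y)\ne0$, uniformly in $\beta$. Let $\beta\to\infty$, and let $E_0$ be the ground-state energy. It follows that $M_q$ has no matrix elements between ground states, and that

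$$
\langle M_q^\dagger(H-E_0)^{-1}M_q\rangle\lesssim\frac1{\tau_0|q_\perp|^2}.\tag{D10}
$$

### 4. Order of the pair field

The operator $S_i=\Phi_i+\Phi_i^\dagger$ commutes with $H_{\rm loc}$. Its commutator with a component of $\psi_i$ is $\pm R^{-1}$ times a component of $\psi_i^\dagger$. Hence

$$
\langle S_q^\dagger(H-E_0)S_q\rangle\le\langle[S_q^\dagger,[H,S_q]]\rangle\lesssim R^{-2}.
$$

Let $\bar S$ be the average of $S_j$ over the layer containing $i$, and put $S'=S_i-\bar S$. This operator contains only modes with $q_\perp\ne0$. Cauchy–Schwarz and (D10) give

$$
|\langle S'M_i\rangle|\lesssim\int_{q_\perp\ne0}\frac1{R\sqrt{\tau_0}\,|q_\perp|}\lesssim\sqrt{\frac U{\kappa R}}.\tag{D11}
$$

We now evaluate the same correlation using Theorem 1. Equation (C3) implies $\int_k\nu_\pm\lesssim\epsilon^{2/3}\int_kE^{-4/3}\lesssim\epsilon^{2/3}$. The components of $P_+C$ and $(P_-C)^\dagger$ therefore have $\|\cdot\|_{\rm g}\lesssim\epsilon^{1/3}$. So do $Y_{i\uparrow}$ and $Y_{i\downarrow}^\dagger$, by (A2). All these operators commute with $S'$ up to $O(1/R)$.

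In $\langle S'\psi_{i\downarrow}\psi_{i\uparrow}\rangle$ we may thus drop the $Y$ terms and $(P_+C)_{i\uparrow}$, and move $(P_-C)_{i\uparrow}$ to the left. What remains is

$$
\langle S'\psi_{i\downarrow}\psi_{i\uparrow}\rangle=\langle S'\{C_{i\downarrow},(P_-C)_{i\uparrow}\}\rangle+O(\epsilon^{1/3})=c_1\langle S'\Phi_i\rangle+O(\epsilon^{1/3}),
$$

where $c_1=\int_k(P_-)_{\uparrow\uparrow}\gtrsim1$.

Add the complex conjugate and use $\langle S'S_i\rangle=\langle S'^2\rangle$. Equations (D9) and (D11) yield

$$
\langle S'^2\rangle\lesssim\epsilon^{1/3}+\kappa+\sqrt{U/(\kappa R)}.
$$

With $\kappa=(U/R)^{1/3}$, the right side is $O[(1/U+U/R)^{1/3}]$.

Finally, $\langle\bar S^2\rangle=\langle S_i^2\rangle-\langle S'^2\rangle$. Number conservation and Theorem 1(i) give $\langle S_i^2\rangle=\frac12+O(\epsilon)$. The left side of (6) equals $\frac12\langle\bar S^2\rangle+O(1/R)$. This proves Theorem 2. ∎

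## Appendix E: Unrestricted mean-field minimum

Let $\rho_i$ be the $2\times2$ one-body density matrix of the modes $(c_{i\uparrow},c_{i\downarrow}^\dagger)$. Wick's theorem gives

$$
\langle N_i^\uparrow\rangle=\det\rho_i+|\langle c_{i\uparrow}c_{i\downarrow}^\dagger\rangle|^2.
$$

The constraint forces $\det\rho_i=0$, so one combination of these modes annihilates the state. Let $f_i$ be the orthogonal combination. In the hopping energy we may replace $\psi_i$ by $C_i'=(u_if_i,v_if_i^\dagger)^\top$, for some coefficients with $|u_i|^2+|v_i|^2=1$. Moreover,

$$
\langle N_i^\downarrow\rangle=\langle f_if_i^\dagger\rangle=|u_i|^2-\langle C_i'^\dagger\sigma_zC_i'\rangle.
$$

Let $p$ be the spatial mean of $|u_i|^2$. Then $\{C_{ks}',C_{ks'}'^\dagger\}=Z_{ss'}$ exactly, so the correlation matrix of $C_k'$ lies between $0$ and $Z$. This step does not require translation invariance.

Since $|\zeta|\le E/2$ on lattice B, Eq. (A3) gives

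$$
e\ge Wp+\int_k\Big(\zeta-\frac E2\Big)=\frac12\Big(W-\int_kE\Big),
$$

with $E$ evaluated at $n=2p$. By (4), $E(k)$ is largest at $p=\frac12$. The trial state of Appendix A attains the bound there. ∎
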